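\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rmI}{\mathrm I}

\begin{document}
\title{Short proofs of the structure theorems for Ulrich ideals and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Ozeki, Takahashi, Watanabe and Yoshida showed that the minimal free resolution of an Ulrich module with respect to an Ulrich ideal induces a linear resolution of the associated graded module. We deduce this from one application of the modular law. We also give short proofs of their results on resolutions of Ulrich ideals, on numerical semigroup rings, and on rings of finite CM-representation type.
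\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note gives direct proofs of the principal results of Goto, Ozeki, Takahashi, Watanabe and Yoshida \cite{GOTWY}, who extended to arbitrary $\m$-primary ideals the theory of maximally generated maximal Cohen--Macaulay modules developed in \cite{BHU}.

We first recall their definitions. Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge0$. Let $I$ be an $\m$-primary ideal having a parameter ideal $Q=(a_1,\dots,a_d)$ as a reduction, and set $r=\mu_A(I)-d$.

\begin{defn}
The ideal $I$ is \emph{Ulrich} if $I^2=QI$ and $I/I^2$ is free over $A/I$. We write $\X_A$ for the set of Ulrich ideals with $r>0$, that is, those which are not parameter ideals.
\end{defn}

\begin{defn}
A maximal Cohen--Macaulay module $M$ is \emph{Ulrich with respect to $I$} if $IM=QM$ and $M/IM$ is free over $A/I$.
\end{defn}

Since $\mathrm e^0_I(M)=\ell_A(M/QM)$, the condition $IM=QM$ may also be written $\mathrm e^0_I(M)=\ell_A(M/IM)$. The main theorem is the following; its full form, with the differentials, is Theorem \ref{linear}.

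\begin{thm}[{\cite[Theorem 8.5]{GOTWY}}]
Let $I$ be an Ulrich ideal, $G=\gr_I(A)$, and $M$ an Ulrich module with respect to $I$. The minimal free resolution of $M$ induces a minimal graded free resolution
\[
\cdots\to G(-i)^{\beta_i}\to\cdots\to G(-1)^{\beta_1}\to G^{\beta_0}\to\gr_I(M)\to0,
\]
where $\beta_i=\beta_i^A(M)=\mu_A(M)\,r^i$.
\end{thm}

The original proof has two stages. An induction on $d$, using the Valabrega--Valla criterion, shows that $\gr_I(M)$ has a linear resolution. A lifting theorem for filtered resolutions, based on the Artin--Rees lemma, then compares it with the resolution of $M$ (see \cite{RS,P} for related lifting results). We need neither stage. If $N\subseteq F$ is the first syzygy of $M$, then $IF=N+QF$. Multiplying by $Q^j$ and intersecting with $N$ gives $N\cap I^{j+1}F=I^jN$, and the theorem follows. That $N$ is again Ulrich when it is nonzero is known from \cite[Lemma 4.2]{GOTWY}; compare \cite[Proposition (2.5)]{BHU}. Our observation is that the same relation controls the whole filtration.

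Section \ref{ideals} collects the few facts we need on Ulrich ideals, and Section \ref{modules} proves the main theorem. Sections \ref{semigroup}--\ref{ade} are independent of Section \ref{modules}. They prove the other four theorems stated in the introduction of \cite{GOTWY}.

In Section \ref{semigroup} we obtain the description of monomial Ulrich ideals of Gorenstein numerical semigroup rings directly from the symmetry of the semigroup, without canonical modules.

In Section \ref{resolution} we determine the minimal free resolution of $A/I$, and deduce that $\X_A$ is finite when $A$ has finite CM-representation type. The resolution is the mapping cone that appears in \cite[Corollary 7.2]{GOTWY} and that Isobe \cite[Section 4]{I} made explicit for hypersurfaces. In \cite{GOTWY} its minimality is a consequence of the Betti numbers, which are computed by induction on $d$ using a splitting due to Vasconcelos. We prove minimality first and read off the Betti numbers.

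Section \ref{ade} contains the following classification.

\begin{thm}[{\cite[Theorem 9.5]{GOTWY}}]\label{list}
Let $A$ be a one-dimensional complete equicharacteristic Gorenstein local ring of finite CM-representation type, with algebraically closed residue field $k$ of characteristic zero. If $A$ is not regular, then $A\cong k[[x,y]]/(f)$, where $f$ and the members of $\X_A$ are as follows.
\[
\begin{array}{l|l|l}
\text{type}&f&\X_A\\ \hline
\mathrm A_n,\ n\ge1&x^2+y^{n+1}&(x,y^\ell),\quad 2\le 2\ell\le n+1\\
\mathrm D_n,\ n\ge4\text{ even}&x^2y+y^{n-1}&(x^2,y),\ (x\pm\sqrt{-1}\,y^{(n-2)/2},\,y^{n/2})\\
\mathrm D_n,\ n\ge5\text{ odd}&x^2y+y^{n-1}&(x^2,y),\ (x,y^{(n-1)/2})\\
\mathrm E_6&x^3+y^4&(x,y^2)\\
\mathrm E_7&x^3+xy^3&(x,y^3)\\
\mathrm E_8&x^3+y^5&\text{none}
\end{array}
\]
\end{thm}

The proof in \cite{GOTWY} goes through the Auslander--Reiten quivers of these rings. A second proof, by Goto, Isobe and Taniguchi \cite[Section 6]{GIT}, draws on an earlier determination of their birational finite extensions. We need no list of modules or overrings. We reprove a criterion of Isobe \cite{I} and reduce it to comparing the orders of two power series in one variable. As in both earlier proofs, the list of equations $f$ is quoted from the classical theory \cite{Y}.

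We keep the notation $A,\m,d,I,Q,r$ throughout. Modules are finitely generated, $I^j=A$ for $j\le0$, and $0^0=1$. For a map $\partial$ of free modules, $\rmI_1(\partial)$ is the ideal generated by its entries. Results of \cite{GOTWY} are numbered as in the arXiv version, and none of them is assumed.

\section{Ulrich ideals}\label{ideals}

The elements $a_1,\dots,a_d$ form a regular sequence, so $Q^j/Q^{j+1}$ is free over $A/Q$ on the monomials of degree $j$ in the $a_i$ \cite[Theorem 1.1.8]{BH}. In particular $Q/QI$ is free over $A/I$ on the $a_i$. It follows that $\ell_A(I/QI)=\mathrm e^0_I(A)+(d-1)\ell_A(A/I)$, so the condition $I^2=QI$ does not depend on the choice of $Q$.

The next lemma is contained in \cite[Lemma 2.3 and Corollary 2.6]{GOTWY}. We include the proof.

\begin{lem}\label{basic}
Assume that $I^2=QI$.
\begin{enumerate}
\item $I$ is Ulrich if and only if $I/Q$ is free over $A/I$. In that case $I/Q\cong(A/I)^r$.
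\item If $A$ is Gorenstein and $I\in\X_A$, then $r=1$ and $A/I$ is Gorenstein.
\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence $0\to Q/QI\to I/I^2\to I/Q\to0$ with $Q/QI\cong(A/I)^d$. Over the Artinian local ring $A/I$, modules of finite projective dimension are free. This gives (1). For (2), note that $(A/I)^r\cong I/Q$ is a nonzero submodule of $A/Q$, which has a simple socle.
\end{proof}

\section{Linear resolutions of Ulrich modules}\label{modules}

A map $f\colon L\to L'$ of filtered modules is \emph{strict} if $f(L_j)=f(L)\cap L'_j$ for all $j$. Here is the main theorem in full.

\begin{thm}\label{linear}
Let $I$ be an Ulrich ideal, $G=\gr_I(A)$, and $M$ an Ulrich module with respect to $I$, with minimal free resolution
\[
\cdots\to F_i\xrightarrow{\partial_i}F_{i-1}\to\cdots\xrightarrow{\partial_1}F_0\xrightarrow{\varepsilon}M\to0.
\]
Filter $M$ by $\{I^jM\}_{j\in\Z}$ and $F_i$ by $\mathcal F_i=\{I^{j-i}F_i\}_{j\in\Z}$, so that $\gr(\mathcal F_i)\cong G(-i)^{\rank F_i}$. Then:
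\begin{enumerate}
\item $\varepsilon$ and all the $\partial_i$ are strict;
\item the induced complex $\cdots\to\gr(\mathcal F_1)\to\gr(\mathcal F_0)\to\gr_I(M)\to0$ is a minimal graded free resolution over $G$;
\item $\rank F_i=\mu_A(M)\,r^i$ for $i\ge0$;
\item $\rmI_1(\partial_i)+Q=I$ for $i\ge1$.
\end{enumerate}
\end{thm}

All four assertions come from one lemma. To include the case $r=0$, we count the zero module as Ulrich for the rest of this section.

\begin{lem}\label{step}
Let $I$ be an Ulrich ideal and $M$ an Ulrich module with respect to $I$. Let $0\to N\to F\to M\to0$ be exact, with $F$ free of rank $\mu_A(M)$. Then:
\begin{enumerate}
\item[(a)] $N+QF=IF$;
\item[(b)] $N\cap I^{j+1}F=I^jN=Q^jN$ for all $j\ge0$;
\item[(c)] $N$ is Ulrich with respect to $I$, and $\mu_A(N)=r\,\mu_A(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The surjection $F/IF\to M/IM$ is bijective, both modules being free over $A/I$ of the same rank. Thus $N\subseteq IF$. The equality $IM=QM$ gives $IF\subseteq N+QF$.

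(b) The sequence $a_1,\dots,a_d$ is regular on $M$, so $\Tor_1^A(M,A/Q)=0$. As $A/Q^j$ has a finite filtration with factors $A/Q$, we get $\Tor_1^A(M,A/Q^j)=0$, which says that
\begin{equation}\label{tor}
N\cap Q^jF=Q^jN\qquad(j\ge0).
\end{equation}
By $I^2=QI$ and (a), we have $I^{j+1}F=Q^jIF=Q^jN+Q^{j+1}F$. The modular law and \eqref{tor} now give
\[
N\cap I^{j+1}F=Q^jN+(N\cap Q^{j+1}F)=Q^jN+Q^{j+1}N=Q^jN.
\]
Since $Q^jN\subseteq I^jN\subseteq N\cap I^{j+1}F$, this proves (b).

(c) By the depth lemma, $N$ is zero or maximal Cohen--Macaulay. By (b) and \eqref{tor}, $IN=QN=N\cap QF$. Hence (a) and Lemma \ref{basic} give
\[
N/IN\cong(N+QF)/QF=IF/QF\cong(A/I)^{r\mu_A(M)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Put $M_0=M$ and $M_i=\operatorname{Im}\partial_i$ for $i\ge1$. By (c), the lemma applies in turn to each sequence $0\to M_{i+1}\to F_i\to M_i\to0$, and (3) holds. Assertion (4) is trivial if $r=0$, for then $I=Q$. If $r>0$, it follows from (a) by taking coordinates in $F_{i-1}$.

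The map $\varepsilon$ is clearly strict. For $i\ge0$ and $j\in\Z$, (b) gives
\[
\partial_{i+1}(I^{j-i-1}F_{i+1})=I^{j-i-1}M_{i+1}=M_{i+1}\cap I^{j-i}F_i,
\]
where all three terms equal $M_{i+1}$ if $j\le i$. This proves (1). It also shows that
\[
0\to I^{j-i-1}M_{i+1}\to I^{j-i}F_i\to I^{j-i}M_i\to0
\]
is exact. Dividing the sequence for $j$ by the one for $j+1$ and summing over $j$, we obtain exact sequences
\[
0\to\gr_I(M_{i+1})(-i-1)\to\gr(\mathcal F_i)\to\gr_I(M_i)(-i)\to0.
\]
They splice to the complex in (2), which is therefore a resolution. It is minimal because its matrices have entries of degree one.
\end{proof}

\section{Monomial Ulrich ideals of numerical semigroup rings}\label{semigroup}

Let $H$ be a numerical semigroup, $k$ a field, and $A=k[[t^h\mid h\in H]]$. Put $g=\max(\Z\setminus H)$. The semigroup $H$ is \emph{symmetric} if $H=\{z\in\Z\mid g-z\notin H\}$. By Kunz's theorem \cite{K}, this holds exactly when $A$ is Gorenstein.

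\begin{thm}[{\cite[Theorem 6.3]{GOTWY}}]
Assume that $A$ is Gorenstein. An ideal $I$ belongs to $\X_A$ and is generated by monomials if and only if $I=(t^a,t^b)$ for some $a<b$ in $H$ such that, with $c=b-a$,
\begin{enumerate}
\item $c\notin H$ and $2c\in H$;
\item $H_1=H+\langle c\rangle$ is symmetric;
\item $a$ is the least element of $E=\{h\in H\mid h+c\in H\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{basic}(2), in both directions we may assume that $I=(t^a,t^b)$ with $0<a<b$ and $c\notin H$. Then $Q=(t^a)$ is a reduction of $I$. We have $I^2=QI$ exactly when $t^{2b}\in(t^{2a},t^{a+b})$, that is, when $2c\in H$. Assume this. Then $H_1=H\cup(c+H)$, and the monomial ideals $I$ and $Q:_At^b$ have exponent sets $a+H_1$ and $E$. Since $I/Q\cong A/(Q:_At^b)$, Lemma \ref{basic}(1) shows that $I$ is Ulrich if and only if $E=a+H_1$.

By the symmetry of $H$, an integer $h$ lies in $E$ if and only if neither $g-h$ nor $g-h-c$ lies in $H$, that is, $g-h\notin H_1$. Writing $g_1=\max(\Z\setminus H_1)$, we find
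\[
\min E=g-g_1,\qquad E=\min E+\{z\in\Z\mid g_1-z\notin H_1\}.
\]
So $E=a+H_1$ is equivalent to (2) and (3) together.
\end{proof}

\section{Minimal free resolutions of Ulrich ideals}\label{resolution}

Let $I$ be an Ulrich ideal, $(F_\bullet,\partial)$ a minimal free resolution of $A/I$, and $\beta_i=\rank F_i$.

\begin{thm}[{\cite[Theorems 7.1 and 7.6]{GOTWY}}]\label{betti}
For $i\ge1$ one has $\rmI_1(\partial_i)\subseteq I$, with equality if $r>0$. Moreover
\[
\beta_0=1,\qquad\beta_i=\tbinom di+r\beta_{i-1}\quad(i\ge1),\qquad\beta_i=r^{i-d}(r+1)^d\quad(i\ge d).
\]
\end{thm}

\begin{proof}
Let $(K_\bullet,\delta)$ be the Koszul complex on $a_1,\dots,a_d$, with its usual basis $\{e_T\}$. For $i\ge1$ and $z=\sum z_Te_T\in K_i$ we have
\begin{equation}\label{koszul}
\delta_i(z)\in I^2K_{i-1}\ \Longrightarrow\ z\in IK_i.
\end{equation}
Indeed, the coefficient of $e_U$ in $\delta_i(z)$ is $\sum_{j\notin U}\pm z_{U\cup\{j\}}a_j$, and $Q/I^2=Q/QI$ is free over $A/I$ on the $a_j$.

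Lift the inclusion $(A/I)^r\cong I/Q\subseteq A/Q$ to a chain map $\varphi\colon F_\bullet^{\oplus r}\to K_\bullet$. Its mapping cone is a free resolution $C_\bullet$ of $A/I$, with
\[
C_i=K_i\oplus F_{i-1}^{\oplus r},\qquad
\partial_i^C=\begin{pmatrix}\delta_i&\varphi_{i-1}\\0&-\partial_{i-1}^{\oplus r}\end{pmatrix},
\]
where $F_{-1}=0$ and $\partial_0=0$. Being the minimal resolution, $F_\bullet$ is isomorphic to a direct summand of the complex $C_\bullet$.

We show by induction on $i$ that $\partial_i$ and $\varphi_i$ have entries in $I$. This is clear for $i=0$. If it holds for $i-1$, then $\partial_i^C$ has entries in $I$, and hence so does its summand $\partial_i$. Thus $\delta_i\varphi_i=\varphi_{i-1}\partial_i^{\oplus r}$ has entries in $I^2$, and \eqref{koszul} shows that $\varphi_i$ has entries in $I$.

Therefore $C_\bullet$ is minimal, and $C_\bullet\cong F_\bullet$. Comparing ranks gives the recursion, whose solution for $i\ge d$ is $\sum_{j=0}^d\binom djr^{i-j}=r^{i-d}(r+1)^d$. If $r>0$, the block form gives $I=\rmI_1(\partial_1)\subseteq\rmI_1(\partial_2)\subseteq\cdots$.
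\end{proof}

\begin{thm}[{\cite[Theorem 7.8]{GOTWY}}]
If $A$ has only finitely many indecomposable maximal Cohen--Macaulay modules up to isomorphism, then $\X_A$ is finite.
\end{thm}

\begin{proof}
Let $\mathfrak b_1,\dots,\mathfrak b_s$ be the ideals of entries of minimal presentation matrices of these modules. For $I\in\X_A$, the map $\partial_{d+1}$ is a minimal presentation of the $d$-th syzygy of $A/I$, which is maximal Cohen--Macaulay. Decomposing this module, we see that $I=\rmI_1(\partial_{d+1})$ is a sum of some of the $\mathfrak b_j$.
\end{proof}

\section{Ulrich ideals of simple curve singularities}\label{ade}

Let $k$ be an algebraically closed field with $\operatorname{char}k\ne2$, and let $P=k[[x,y]]$, with maximal ideal $\n$. The following is a form of Isobe's criterion \cite[Theorem 3.2]{I}. His proof uses matrix factorizations and the resolution of $A/I$; the one below needs only Lemma \ref{basic}.

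\begin{prop}\label{criterion}
Let $A=P/(f)$ with $0\ne f\in\n$. The members of $\X_A$ are the ideals $J/(f)$, where $J$ is a parameter ideal of $P$ such that $f\in J^2\setminus\n J^2$.
\end{prop}

\begin{proof}
Let $I=J/(f)\in\X_A$. By Lemma \ref{basic}(2), $\mu_A(I)=2$ and $P/J$ is Gorenstein. The minimal $P$-free resolution of $P/J$ thus has the form $0\to P\to P^{\mu_P(J)}\to P$, and counting ranks gives $\mu_P(J)=2$. Now $J/J^2\to I/I^2$ is a surjection of free $A/I$-modules of rank two. Hence it is injective, and $f\in J^2$. The ideal $J^2$ needs three generators, while $J^2/(f)=I^2=QI$ needs at most two. So $f\notin\n J^2$.

Conversely, let $J=(u,v)$ and $f=c_0u^2+c_1uv+c_2v^2$, where some $c_i$ is a unit. Replacing $u$ by $u-\lambda v$ for a suitable $\lambda\in k$, we may assume that $c_2$ is a unit. Then $I=J/(f)$ satisfies $I^2=uI$, and $I/I^2=J/J^2$ is free of rank two over $A/I$.
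\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
The first assertion, that $A\cong P/(f)$ with $f$ in the table, is the classical classification \cite[(8.5), (8.10), (8.15)]{Y}. It remains to find the parameter ideals $J$ with $f\in J^2\setminus\n J^2$. This part uses only $\operatorname{char}k\ne2$.

\smallskip
\emph{Type $\mathrm A_n$.} If $f\in J^2$, then $2x=\partial f/\partial x\in J$, so $J=(x,y^\ell)$ with $\ell\ge1$. For this ideal, $f\in J^2$ means $2\ell\le n+1$, and the term $x^2$ ensures that $f\notin\n J^2$.

\smallskip
In the other types $f$ has order three, so $f\in J^2$ forces $J\not\subseteq\n^2$. By Weierstrass preparation, $J$ has one of the following forms, with $\ell\ge1$:
\[
\text{(i)}\ \ J=(x-p(y),\,y^\ell),\ \ p\in(y);\qquad
\text{(ii)}\ \ J=(y-p(x),\,x^\ell),\ \ p\in(x^2).
\]
Let $m=\ord p$, where $\ord0=\infty$. In form (i), expand $f$ in the coordinates $u=x-p$ and $y$:
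\[
f=f(p,y)+f_x(p,y)\,u+h\,u^2.
\]
Here $h\in\n$, because $f\in\n^3$. Put $\sigma=\ord f(p,y)\ge3$ and $\tau=\ord f_x(p,y)\ge2$. Since $J^2=(u^2,uy^\ell,y^{2\ell})$, we have $f\in J^2$ if and only if $\sigma\ge2\ell$ and $\tau\ge\ell$. We have $f\in\n J^2$ if and only if both inequalities are strict. The criterion therefore reads
\[
\min\{\sigma,2\tau\}=2\ell.
\]
The same holds in form (ii), with $x$ and $y$ interchanged. Thus $p$ yields one member of $\X_A$ if this minimum is even, and none if it is odd.

\smallskip
\emph{Types $\mathrm E_6,\mathrm E_7,\mathrm E_8$.} In form (ii), and in form (i) with $m=1$, the term $x^3$ gives $\sigma=3$, and the minimum is odd. So consider form (i) with $m\ge2$.
\begin{itemize}
\item For $\mathrm E_6$, $\sigma=4$ and $\tau\ge4$. Thus $\ell=2$ and $J=(x,y^2)$.
\item For $\mathrm E_7$, $\sigma=m+3$ and $\tau=3$. The minimum is even exactly when $m\ge3$. Then $\ell=3$ and $J=(x,y^3)$.
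\item For $\mathrm E_8$, $\sigma=5$ and $\tau\ge4$. The minimum is odd.
\end{itemize}

\emph{Type $\mathrm D_n$.} In form (ii), $\sigma=m+2\ge4$ and $\tau=2$. Thus $\ell=2$ and $J=(x^2,y)$. In form (i), $\sigma=1+\ord(p^2+y^{n-2})$ and $2\tau=2m+2$.
\begin{itemize}
\item If $2m>n-2$, the minimum is $n-1$. It is even exactly when $n$ is odd. Then $\ell=(n-1)/2\le m$ and $J=(x,y^{(n-1)/2})$.
\item If $2m\le n-2$, the minimum is $2m+1$ unless the leading term of $p^2$ cancels $y^{n-2}$. Cancellation means that $2m=n-2$ and $p\equiv\pm\sqrt{-1}\,y^m\pmod{y^{m+1}}$. Then $\ell=m+1$ and $J=(x\mp\sqrt{-1}\,y^{(n-2)/2},\,y^{n/2})$.
\end{itemize}
These are precisely the ideals in the table.
\end{proof}

\end{document}
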